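\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calW}{{\cal W}}
\newcommand{\calH}{{\cal H}}
\newcommand{\calE}{{\cal E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bPi}{\overline{\Pi}}
\newcommand{\eps}{\epsilon}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Competitive Minimax Universal Decoding for General Families of Classical--Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error exponents that a decoder can guarantee without knowing the channel are studied for arbitrary compact families of memoryless classical--quantum channels. We derive an exact formula for the Gallager function $E_0(\rho)$, $0<\rho\le1$, of such a family. Its converse holds for all codes of a given composition and all measurements, and it involves no limit over the block length. The formula is the Gallager function of a worst virtual channel, whose matrices are the one--step prediction errors of spectral densities assembled from members of the family. It gives the largest universally achievable fraction $\xi^*$ of the informed Gallager function. For every convex family, it also gives the reliability function at all rates above the critical rate. We show that $\xi^*\ge 1/(1+\rho)$, and that this bound is the best possible. In an example, a phase uncertainty $\Delta$ costs a fraction of order $\Delta^{2/(2+\rho)}$, and a family of only two channels can cost almost a quarter.\\

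\noindent
{\bf Index Terms:} error exponent, universal decoding, competitive minimax, compound channel, classical--quantum channel, R\'enyi divergence, polynomial hull, linear prediction.
\end{abstract}

\section{Introduction}

A receiver usually knows only a family of channels that contains the true one. The basic question of universal decoding is how much reliability is lost as a result.

For classical channels the answer is, in most cases, none. Csisz\'ar and K\"orner \cite{CK} showed that Goppa's maximum mutual information decoder attains the random coding exponent of every discrete memoryless channel. Feder and Lapidoth \cite{FL} proved a similar result for wide classes of channels with memory, and Merhav \cite{M13} treated general classes of decoding metrics.

For cases where a loss cannot be avoided, Feder and Merhav \cite{FM} proposed the competitive minimax approach. It asks for the largest fraction $\xi^*$ of the informed exponent that one decoder can attain throughout the family. Akirav and Merhav \cite{AM} obtained a single--letter expression for this fraction for general families of discrete memoryless channels. In the cases they evaluated, it equals one.

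The situation changes when the channel output is a quantum state. The capacity is still universally attainable, as shown by Hayashi \cite{H09} and by Bjelakovi\'c and Boche \cite{BB}. The high--rate reliability of a known channel was settled by the converses of Dalai \cite{D} and Dalai and Winter \cite{DW}, together with the direct results of Renes \cite{R} and Li and Yang \cite{LY}; see also \cite{CL}. Recently, Watanabe, Hayashi, Matsuura and Cheng \cite{WHMC} proved that ignorance of a unitary rotation of the output can reduce the exponent. They determined the high--rate universal exponent, with a converse for unitary--invariant decoders.

A general family has no symmetry to exploit, and the difficulty is already present in binary hypothesis testing. Berta, Brand\~ao and Hirche \cite{BBH} showed that composite exponents require regularization over many copies. Mosonyi, Szil\'agyi and Weiner \cite{MSW} used matrix geometric means to show that a hypothesis made of two states can be harder to test than either state. We know of no earlier exact expression for general families that is free of a limit over the block length.

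The main contribution of this paper is such an expression. It gives the Legendre transform of the reliability function of every compact family, for slopes up to one, and hence the fraction $\xi^*$ at each slope. For convex families it gives the reliability function itself above the critical rate. The difficult step is to evaluate a fractional power of a sum of noncommuting tensor products. We show that, to exponential order, this power is again a sum of tensor products, whose factors range over a polynomial hull (Proposition 1).

Several ingredients come from earlier work. The direct coding bound rearranges the hashing argument of Hayashi \cite{H15}, which Renes \cite{R} brought to channel coding by duality. Complex interpolation was used for trace inequalities by Beigi \cite{B} and by Sutter, Berta and Tomamichel \cite{SBT}. The principle that holomorphic extension turns submultiplicative norms into supremum norms is due, in complex geometry, to Finski \cite{F}. We use a simpler version of it and prove what we need.

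The paper is organized as follows. Section 2 fixes the notation and defines the problem. Section 3 states and discusses the results. Section 4 proves the general formula, and Section 5 applies it to a channel with an unknown phase. Section 6 treats convex families. The remaining proofs are in the Appendix.

\section{Notation and Problem Definition}

The input alphabet $\calX$ is finite and the output space is $\mathbb{C}^d$. A {\it state} is a positive semidefinite matrix of unit trace. We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator or Euclidean norm. The unit circle carries the uniform probability measure, and $|S|$ is the measure of a subset $S$. For $S$ with $0<|S|<1$, we let $g_S$ be the analytic function on the unit disc with $g_S(0)=|S|$ whose real part has boundary values $1$ on $S$ and $0$ elsewhere. Statements about boundary values hold almost everywhere.

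A {\it tuple} $Y=(Y_a)_{a\in\calX}$ consists of one $d\times d$ matrix for each input letter. Products, powers and inequalities of tuples are taken letter by letter. For $\bx\in\calX^n$ we put
$$Y(\bx)=Y_{x_1}\otimes\cdots\otimes Y_{x_n}.$$
A {\it channel} is a tuple of states. A {\it family} $\calW$ is a compact set of tuples of nonzero positive semidefinite matrices. Traces other than one are allowed so that weights can be attached to channels.

Fix a distribution $P$ on $\calX$ with positive entries, and types $P_n\to P$ with type classes $T_n$. A code consists of words $\bx_1,\ldots,\bx_M\in T_n$, not necessarily distinct, and a measurement $\Omega_m\ge0$, $\sum_m\Omega_m=I$. Its error probability on $W$ is
$$P_e(W)=\frac1M\sum_{m=1}^M\Tr W(\bx_m)(I-\Omega_m).$$
The {\it reliability function} of the family is
$$E(R,\calW)=\liminf_{n\to\infty}\Bigl[-\frac1n\ln\ \inf\ \max_{W\in\calW}P_e(W)\Bigr],$$
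where the infimum is over all codes with $M\ge e^{nR}$.

Throughout, $0<\rho\le1$ and $\alpha=1/(1+\rho)$. For a tuple $V\ge0$, define
\begin{equation}\label{psi}
\Psi(V)=\max_{\sigma}\prod_{a\in\calX}\bigl(\Tr V_a\sigma^{1-\alpha}\bigr)^{P(a)},\qquad \calE(V)=-(1+\rho)\ln\Psi(V),
\end{equation}
where $\sigma$ ranges over states. The function $\Psi$ is monotone, homogeneous of degree one, and jointly continuous in $(V,P)$. Gallager's function of a known channel is $E_0(\rho,W)=\calE(W^\alpha)$. An informed decoder attains the exponent $E_0(\rho,W)-\rho R$ at every rate, and the constant term cannot be increased.

For a family of channels, let $\xi^*(\rho)$ be the largest $\xi$ with the following property: for every $R>0$ there are codes with $M\ge e^{nR}$ such that, uniformly over $W\in\calW$,
\begin{equation}\label{xi}
P_e(W)\le\exp\{-n[\xi E_0(\rho,W)-\rho R-o(1)]\}.
\end{equation}
This differs from the criterion of \cite{FM,AM} in that the slope $\rho$ is fixed rather than the rate. It compares generalized cutoff rates in the sense of Csisz\'ar \cite{C95}, with $\rho=1$ giving the ordinary cutoff rate. Whenever $\xi^*$ is discussed, we assume $E_0(\rho,W)>0$ on $\calW$.

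\section{Statement of Results}

\subsection{General families}

Let $f$ be a bounded measurable function on the unit circle whose values are positive semidefinite matrices. Define the matrix $G(f)$ by
$$v^\dagger G(f)v=\inf_p\int p(\zeta)^\dagger f(\zeta)p(\zeta),$$
where $p$ ranges over vector polynomials with $p(0)=v$. This is the covariance of the one--step prediction error of a stationary vector process with spectral density $f$. We use three properties.
\begin{itemize}
\item[(G1)] If $Y$ is a bounded analytic matrix function on the disc and $Y^\dagger Y\le f$ on the circle, then $Y(0)^\dagger Y(0)\le G(f)$. This follows from $\|Y(0)p(0)\|^2\le\int\|Yp\|^2$.
\item[(G2)] If $f^{-1}$ is also bounded, then some such $Y$ satisfies $Y^\dagger Y=f$ and $Y(0)^\dagger Y(0)=G(f)$. This is the Wiener--Masani theorem \cite{WM}.
\item[(G3)] For such $f$, and a scalar function $\kappa$ bounded away from $0$ and $\infty$, we have $G(\kappa f)=e^{\int\ln\kappa}G(f)$. This follows from (G1) and (G2) on multiplying by a scalar outer function.
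\end{itemize}

A {\it profile} consists of a set $S$ with $|S|=\alpha$ and a measurable map $\zeta\mapsto W_\zeta$ from $S$ to $\calW$. We write $\langle\cdot\rangle=\frac1\alpha\int_S$ for the average over $S$. Given a profile and $\eps>0$, put
$$f^\eps_a(\zeta)=\begin{cases}W_{\zeta,a}+\eps I,&\zeta\in S,\\ I,&\zeta\notin S,\end{cases}\qquad\qquad V^\eps_a=G(f_a^\eps).$$
The tuple $V^\eps$ is the virtual channel of the profile. Finally, let
\begin{equation}\label{E0}
E_0(\rho,\calW)=\lim_{\eps\downarrow0}\ \inf_{\rm profiles}\ \calE(V^\eps).
\end{equation}
The limit exists by monotonicity.

\begin{theorem}
For every family $\calW$ and every $0<\rho\le1$,
$$\inf_{R>0}\ [E(R,\calW)+\rho R]=E_0(\rho,\calW).$$
\end{theorem}

The proof is in Section 4.

\begin{corollary}
For every family of channels,
\begin{equation}\label{xiformula}
\xi^*(\rho)=\lim_{\eps\downarrow0}\ \inf_{\rm profiles}\ \frac{\calE(V^\eps)}{\langle E_0(\rho,W_\zeta)\rangle}.
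\end{equation}
\end{corollary}

\noindent{\it Proof.} Put $\calW_\xi=\{e^{\xi E_0(\rho,W)}W:\ W\in\calW\}$. Condition (\ref{xi}) says that $E(R,\calW_\xi)\ge-\rho R$. By Theorem 1, this holds for all $R$ if and only if $E_0(\rho,\calW_\xi)\ge0$. The weights are bounded above and below, so applying them before or after adding $\eps I$ gives the same limit. By (G3),
$$E_0(\rho,\calW_\xi)=\lim_{\eps\downarrow0}\ \inf\ [\calE(V^\eps)-\xi\langle E_0(\rho,W_\zeta)\rangle].$$
The average lies between two positive constants, and (\ref{xiformula}) follows. \qed

Some comments are in order. A constant profile gives $V^\eps=(W+\eps I)^\alpha$ and recovers $E_0(\rho,W)$. The true channel is constant over the block, but the theorem says that the decoder must also cope with a parameter that varies with an auxiliary frequency $\zeta$. Every profile gives a converse, and no other obstruction exists.

The denominator of (\ref{xiformula}) is a mixture of informed exponents, as in the formula of \cite{AM}. The decoder that attains $\xi^*$ is also analogous to the minimax decoder: it is the optimal measurement for a weighted sum of polynomially many members of the family.

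All matrices in (\ref{E0}) are $d\times d$. The optimization is over functions on the circle, however, and we do not claim a closed form in general.

\subsection{Convex families}

For a family of channels, define
$$E_r(R,\calW)=\sup_{0<\rho\le1}[E_0(\rho,\calW)-\rho R].$$
By Theorem 1, $E(R,\calW)\ge E_r(R,\calW)$ at all rates.

\begin{theorem}
Let $\calW$ be a family of channels. Then $E_0(\rho,\calW)$ is concave in $\rho$. Let $R_\rho$ be its derivative, where it exists, and let $R_{cr}$ be its left derivative at $\rho=1$.
\begin{enumerate}
\item If $\rho<1$ and $R_\rho$ exists, then $\lim_{R\downarrow R_\rho}E(R,\calW)=E_r(R_\rho,\calW)$.
\item If $\calW$ is convex, then $E(R,\calW)=E_r(R,\calW)$ for every $R>R_{cr}$.
\end{enumerate}
\end{theorem}

The proof is in Section 6. If $\calW$ is not convex and $E_0$ has a corner, then the rates between the two one--sided derivatives are not covered. At such rates $E$ can exceed $E_r$ even for two classical channels, and we do not determine it. Rates below $R_{cr}$ remain open even for a single classical channel.

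\subsection{The largest possible loss}

The sandwiched version of Gallager's function is
$$\tilde E_0(\rho,W)=-(1+\rho)\ln\max_\sigma\prod_a\bigl[\Tr(\sigma^{\rho/2}W_a\sigma^{\rho/2})^\alpha\bigr]^{P(a)}.$$

\begin{theorem}
Let $\calW$ be a family of channels.
\begin{enumerate}
\item We have
$$1\ \ge\ \xi^*(\rho)\ \ge\ \min_{W\in\calW}\frac{\tilde E_0(\rho,W)}{E_0(\rho,W)}\ \ge\ \frac1{1+\rho}.$$
\item The middle inequality is an equality if $\calW$ is closed under all rotations $W_a\mapsto UW_aU^\dagger$.
\item If, for each letter $a$, the matrices $W_a$, $W\in\calW$, commute with one another, then $\xi^*(\rho)=1$.
\end{enumerate}
\end{theorem}

The proof is in Section A.2 of the Appendix. Part 2 concerns the uncertainty studied in \cite{WHMC}, and is included to show how the general formula specializes. Part 3 contains the classical case. Section 5 shows that the constant $1/(1+\rho)$ cannot be improved.

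\section{Proof of Theorem 1}

The proof has two halves. The first shows that the Legendre transform of $E(R,\calW)$ is the exponent of one trace $Z_n$. The second evaluates this exponent. We put $J=(n+1)^{|\calX|d^2}$, which bounds the dimension of the space of homogeneous polynomials of degree $n$ in the entries of a tuple. The word $\bX$ is uniform on $T_n$.

\subsection{Reduction to one channel with memory}

\begin{lemma}
Every nonempty compact set of tuples contains $Y_1,\ldots,Y_J$ such that, for every $Y$ in the set and every $\bx\in\calX^n$,
$$Y(\bx)^\dagger Y(\bx)\le J\sum_{j=1}^JY_j(\bx)^\dagger Y_j(\bx).$$
\end{lemma}

\noindent{\it Proof.} Restrict the homogeneous polynomials of degree $n$ to the set, and choose a basis of the resulting space. Choose nodes $Y_j$ that maximize the modulus of the determinant of its evaluation matrix, and repeat nodes if there are fewer than $J$. By Cramer's rule, $Y(\bx)=\sum_jc_jY_j(\bx)$ with $|c_j|\le1$. Now apply the Cauchy--Schwarz inequality. \qed

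Applying the lemma to $\{W^{1/2}:W\in\calW\}$ gives $W_1,\ldots,W_J\in\calW$ such that
$$\bW(\bx)=\sum_jW_j(\bx)\qquad\mbox{satisfies}\qquad W(\bx)\le J\,\bW(\bx)\quad\mbox{for all }W\in\calW.$$
Hence, for every code, $\max_WP_e(W)$ and $P_e(\bW)$ are within a factor $J$ of each other.

For fixed $\bx$, the matrices $Y(\bx)$ span an algebra of dimension at most $J$. Thus
$$\bW(\bx)=\sum_ss\,\Pi_s(\bx),$$
with at most $J$ positive eigenvalues $s$, which are the same for all $\bx\in T_n$. The average $\bPi_s=\Ex\,\Pi_s(\bX)$ commutes with all permutations of the $n$ positions, so it also has at most $J$ distinct eigenvalues.

A {\it level} is a pair $(s,\mu)$ in which $\mu\in(0,1]$ is an eigenvalue of $\bPi_s$. If $Q$ is the corresponding eigenprojector, the {\it weight} of the level is $w=s\mu\Tr Q$. Define
$$Z_n(\rho)=\Tr\bigl[\Ex\,\bW(\bX)^\alpha\bigr]^{1+\rho}=\Bigl\|\sum_ss^\alpha\,\bPi_s\Bigr\|_{1+\rho}^{1+\rho}.$$
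Monotonicity of the norm and the triangle inequality give
\begin{equation}\label{levels}
\max_{\rm levels}\,w\mu^\rho\ \le\ Z_n(\rho)\ \le\ J^3\max_{\rm levels}\,w\mu^\rho .
\end{equation}

\subsection{Coding bounds}

\begin{lemma}
(a) For every $M$ there is a code with at least $M$ words and
$$P_e(\bW)\le2\sum_{\rm levels}w\ln(1+2JM\mu).$$
(b) For each level, every code with $M\ge4/\mu$ words has $P_e(\bW)\ge w/4$.
\end{lemma}

\noindent{\it Proof of (a).} Let $B_u\ge0$ be matrices with sum $B$. By the duality theorem of optimal detection \cite{YKL}, there is $\tau$ with $\tau\ge B_u$ for all $u$, such that $\Tr\tau$ is the maximum of $\sum_u\Tr B_u\Omega_u$ over measurements. Operator monotonicity of the logarithm and Klein's inequality give
\begin{equation}\label{equiv}
\Tr B\ln B-\sum_u\Tr B_u\ln B_u\ \ge\ \Tr B(\ln B-\ln\tau)\ \ge\ \Tr B-\Tr\tau .
\end{equation}
The right side is the smallest total error $\sum_u\Tr B_u(I-\Omega_u)$.

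Take $L=2M|T_n|$ labels $u$, with $2M$ labels for each word of $T_n$, and let $B_u$ be the value of $\bW$ at the word of $u$. Throw the labels independently and uniformly into $|T_n|$ bins. Define the block matrices
$$\Gamma=\bigl[B_u^{1/2}B_{u'}^{1/2}\bigr]_{u,u'},\qquad D=\bigoplus_uB_u,$$
and restrict them to the support of $D$, which contains that of $\Gamma$. Let $\Gamma'$ be obtained from $\Gamma$ by deleting the blocks whose labels lie in different bins.

The part of $\Gamma'$ that belongs to a bin has the same nonzero spectrum as the sum of the $B_u$ in that bin. By (\ref{equiv}), the sum over bins of the smallest total error is at most
$$\Tr\Gamma'\ln\Gamma'-\Tr D\ln D=\Tr\Gamma(\ln\Gamma'-\ln D).$$

Let $\Gamma_s$ be the compression of $\Gamma$ to the eigenspace of $D$ with eigenvalue $s$. By the pinching inequality,
$$\Ex\,\Gamma'\le D+\frac{\Gamma}{|T_n|}\le D+\frac{J}{|T_n|}\sum_s\Gamma_s .$$
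The logarithm is operator concave and operator monotone. Therefore the expected total error is at most
$$\sum_s\Tr\Gamma_s\ln\Bigl(I+\frac{J\,\Gamma_s}{s|T_n|}\Bigr)=L\sum_{\rm levels}w\ln(1+2JM\mu).$$
The equality holds because $\Gamma_s$ has the nonzero spectrum of $sL\,\bPi_s$.

Fix a binning that meets this bound. The bins with fewer than $M$ labels hold fewer than $L/2$ labels in all. Hence one of the other bins is a code with the required error.

\medskip\noindent{\it Proof of (b).} We first note a general inequality. Let $\Pi$ be a random projector, $T$ a random matrix with $0\le T\le I$, and $Q$ a fixed projector. Then
\begin{equation}\label{conv}
(\Ex\,\Pi)Q=\mu Q\ \mbox{ and }\ \Ex\,T\le\tfrac\mu4I\quad\Longrightarrow\quad\Ex\Tr\Pi(I-T)\ge\tfrac14\mu\Tr Q .
\end{equation}
Indeed,
$$\|\Pi Q\|_2^2\le2\|\Pi(I-T)Q\|_2^2+2\|\Pi TQ\|_2^2\le2\Tr\Pi(I-T)+2\Tr QT,$$
and (\ref{conv}) follows on taking expectations.

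Given a code, choose a message $m$ and a permutation $\pi$ of the positions, independently and uniformly. Let $T(\bx)$ be the conditional expectation of $\pi\Omega_m\pi^\dagger$ given $\pi\bx_m=\bx$. Then, for all $\bx\in T_n$, all permutations $\pi$ and all $W$,
\begin{equation}\label{sym}
T(\pi\bx)=\pi T(\bx)\pi^\dagger,\qquad\Ex\,T(\bX)=I/M,\qquad\Tr W(\bx)(I-T(\bx))=P_e(W).
\end{equation}
Apply (\ref{conv}) to $\Pi_s(\bX)$ and $T(\bX)$, and use $\bW(\bx)\ge s\,\Pi_s(\bx)$. \qed

\subsection{Fractional powers of the mixture}

In this subsection $\alpha$ may be any number in $(0,1)$. Let $A_1$ be a closed arc of the circle with $|A_1|=\alpha$, and let $A_0$ be the closure of its complement. In the space of pairs $(z,Y)$, where $z\in\mathbb{C}$ and $Y$ is a tuple, put
$$K_0=\{(z,Y):z\in A_0,\ Y^\dagger Y\le I\},\qquad K_1=\{(z,Y):z\in A_1,\ Y^\dagger Y\le W\mbox{ for some }W\in\calW\}.$$
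The set $K=K_0\cup K_1$ is compact. It is invariant under $Y\mapsto uY$ for every tuple $u$ of unitary matrices.

The {\it polynomial hull} $\hat K$ is the set of points at which $|F|\le\max_K|F|$ for every holomorphic polynomial $F$. Define
$$\calH=\{Y:\ (0,Y)\in\hat K\}.$$
This is a compact set, it contains $0$, and it does not depend on $n$.

\begin{lemma}
For every bounded open set $U\supset\calH$ there is a constant $C$ such that every polynomial $\phi(Y)$, of any degree, has a polynomial extension $F(z,Y)$ with
$$F(0,Y)=\phi(Y),\qquad\max_K|F|\le C\sup_U|\phi| .$$
\end{lemma}

\noindent{\it Proof.} We use three standard facts \cite{Hor}. The set $\hat K$ has a basis of Stein neighborhoods. A holomorphic function on a closed complex submanifold of a Stein manifold extends to the whole manifold (Cartan). A function holomorphic near $\hat K$ is a uniform limit of polynomials on $\hat K$ (Oka--Weil).

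Choose a Stein neighborhood ${\cal D}$ of $\hat K$ inside the open set $\{z\ne0\}\cup\{Y\in U\}$. Its slice ${\cal D}_0$ at $z=0$ lies in $U$. Restriction from ${\cal D}$ to ${\cal D}_0$ is a continuous surjection between Fr\'echet spaces of holomorphic functions, so it is open. Hence there is $C'$ such that every nonzero polynomial $\phi$ has a holomorphic extension $F'$ with
$$\max_{\hat K}|F'|\le C'\sup_U|\phi|.$$
The function $(F'-\phi)/z$ is holomorphic on ${\cal D}$. Approximate it on $\hat K$ by a polynomial $H$, and take $F=\phi+zH$ and $C=C'+1$. \qed

\begin{proposition}
(a) For every $Y\in\calH$, every $n$ and every $\bx\in\calX^n$,
$$Y(\bx)^\dagger Y(\bx)\le J\,\bW(\bx)^\alpha .$$
(b) For every bounded open set $U\supset\calH$ there is a constant $C$ with the following property. For every $n$ there are $Y_1,\ldots,Y_J$ in the closure of $U$ such that, for all $\bx\in\calX^n$,
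$$\bW(\bx)^\alpha\le C^2J^3\sum_{j=1}^JY_j(\bx)^\dagger Y_j(\bx).$$
\end{proposition}

\noindent{\it Proof of (a).} By the Hahn--Banach theorem, there is a probability measure $\nu$ on $K$ with $F(0,Y)=\int F\,d\nu$ for all polynomials, and hence for all entire functions. Since $\int z^k\,d\nu=0$ for $k\ge1$, the coordinate $z$ is uniform under $\nu$.

Let $B=J\,\bW(\bx)+\delta I$ with $\delta>0$. Let $g_k$ be the polynomial with $g_k(0)=\alpha$ whose real part on the circle is the $k$th Fej\'er mean of the indicator of $A_1$. Applying $\nu$ to the matrix function $(z,Y')\mapsto Y'(\bx)B^{-g_k(z)/2}$ gives
$$\|Y(\bx)B^{-\alpha/2}\|\le\int\bigl\|Y'(\bx)B^{-{\rm Re}\,g_k(z)/2}\bigr\|\,d\nu(z,Y').$$
The integrand is bounded uniformly in $k$. Inside $A_1$ it tends to $\|Y'(\bx)B^{-1/2}\|\le1$, and inside $A_0$ it tends to $\|Y'(\bx)\|\le1$. Thus $Y(\bx)^\dagger Y(\bx)\le B^\alpha$. Let $\delta\to0$.

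\medskip\noindent{\it Proof of (b).} Fix $\bx$ and a vector $v$. The values of the polynomial $Y\mapsto Y(\bx)v$ span a space of dimension at most $J$. Apply Lemma 3 to its coordinates in an orthonormal basis of that space. This gives a vector polynomial $F(z,Y)$ with
$$F(0,Y)=Y(\bx)v,\qquad\max_K\|F\|^2\le b,\qquad\mbox{where }\ b=C^2J\sup_{Y\in U}\|Y(\bx)v\|^2.$$

Next, we symmetrize $F$. Integrating over tuples $u$ of unitary matrices with respect to Haar measure, put
$$v(z)=\int u(\bx)^\dagger F(z,u)\,du.$$
Then $v(z)$ is a polynomial, $v(0)=v$, and
\begin{equation}\label{equivariant}
Y(\bx)v(z)=\int u(\bx)^\dagger F(z,uY)\,du .
\end{equation}
For unitary $Y$, (\ref{equivariant}) is the invariance of Haar measure. It extends to all $Y$, because a holomorphic polynomial that vanishes on all unitary tuples is zero.

Since $K$ is invariant under $Y\mapsto uY$, (\ref{equivariant}) gives $\|Y(\bx)v(z)\|^2\le b$ on $K$. Taking $Y=I$ and then $Y=W_j^{1/2}$, we obtain
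$$\|v(z)\|^2\le b\ \mbox{ on }A_0,\qquad v(z)^\dagger\,\bW(\bx)\,v(z)\le Jb\ \mbox{ on }A_1 .$$

Let $v_i(z)$ be the coordinates of $v(z)$ in an eigenbasis of $\bW(\bx)$, with eigenvalues $s_i$. Subharmonicity of $\ln|v_i|$ and Jensen's inequality give
$$s_i^\alpha|v_i(0)|^2\le s_i\int_{A_1}|v_i|^2+\int_{A_0}|v_i|^2 .$$
Summing over $i$ yields $v^\dagger\,\bW(\bx)^\alpha v\le Jb$. Finally, bound the supremum in $b$ by Lemma 1, applied to the closure of $U$. The nodes depend on neither $v$ nor $\bx$. \qed

The proposition also applies to composite hypothesis testing. Let $\bW$ and $\bW'$ be the mixtures of two compact sets of states, so that $|\calX|=1$. Let $\calH$ and $\calH'$ be their hulls, for the parameters $\alpha$ and $1-\alpha$. Then the regularized Petz quantity is
$$\lim_{n\to\infty}\frac1n\ln\Tr\bW^{\,\alpha}\,(\bW')^{1-\alpha}=\max_{Y\in\calH,\ Y'\in\calH'}\ln\Tr Y^\dagger Y\,Y'^\dagger Y' .$$

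\subsection{From the hull to prediction errors}

\begin{lemma}
$\displaystyle\max_{Y\in\calH}\Psi(Y^\dagger Y)=\lim_{\eps\downarrow0}\ \sup_{\rm profiles}\Psi(V^\eps)$.
\end{lemma}

\noindent{\it Proof.} We first show that the right side is at most the left side. Define $K^\eps$ and $\calH^\eps$ from the family $\{W+\eps I:W\in\calW\}$. Given a profile, let $Y_a(\zeta)$ be the factor of $f_a^\eps$ in (G2).

Let $\chi$ be the conformal map of the strip $0<{\rm Re}\,\omega<1$ onto the disc that sends $\alpha$ to $0$ and the line ${\rm Re}\,\omega=1$ onto the interior of $A_1$. Such a map exists because that line has harmonic measure $\alpha$ at the point $\alpha$. The map
$$\zeta\mapsto(\chi(g_S(\zeta)),Y(\zeta))$$
is bounded and analytic, and its boundary values lie in $K^\eps$. By the maximum principle, $Y(0)\in\calH^\eps$. Also, $V^\eps=Y(0)^\dagger Y(0)$.

As $\eps\downarrow0$, the compact sets $K^\eps$ decrease to $K$, so $\calH^\eps$ decreases to $\calH$. The inequality follows from the continuity of $\Psi$.

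For the other direction we use Poletsky's theorem \cite{P,BS}. It states that if a ball contains $K$, then for every point of $\hat K$ and every $\delta>0$ there is an analytic map of the closed disc into that ball with two properties. It sends $0$ to the given point, and its boundary values are within $\delta$ of $K$ outside a set of measure less than $\delta$.

Fix $Y\in\calH$ and $\eps\in(0,1)$, and let $(z(\zeta),Y(\zeta))$ be such a map with center $(0,Y)$. Let $S_1$ be the part of the circle where the map is within $\delta$ of $K_1$. Let $S_0$ be the remaining part where it is within $\delta$ of $K_0$. For small $\delta$,
$$Y(\zeta)^\dagger Y(\zeta)\le W_\zeta+\eps I\ \mbox{ on }S_1,\qquad Y(\zeta)^\dagger Y(\zeta)\le(1+\eps)I\ \mbox{ on }S_0 .$$
Here $W_\zeta$ can be chosen measurably from a finite subset of $\calW$.

As $\delta\to0$, every weak limit of the distribution of $z(\zeta)$ lies on the circle and has vanishing positive moments. It is therefore uniform. Hence $|S_1|\to\alpha$ and $|S_0|\to1-\alpha$.

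Change $S_1$ by a set of vanishing measure to obtain $S$ with $|S|=\alpha$, and extend $W_\zeta$ to a profile. Then $Y(\zeta)^\dagger Y(\zeta)\le\kappa(\zeta)f^\eps(\zeta)$, where $\kappa=1+\eps$ outside a set of vanishing measure. On that set, $\kappa$ can be taken to be a constant independent of $\delta$. By (G1) and (G3),
$$Y^\dagger Y\le(1+\eps+o(1))\,V^\eps .$$
Apply $\Psi$, and let $\delta\to0$ and then $\eps\to0$. \qed

\subsection{Completion of the proof}

Let $\Psi_n$ be the function (\ref{psi}) with $P_n$ in place of $P$. It is shown in Section A.1 that, for every tuple $V\ge0$,
\begin{equation}\label{type}
\Psi_n(V)^n\le\|\Ex\,V(\bX)\|_{1+\rho}\le(n+1)^{|\calX|}\Psi_n(V)^n .
\end{equation}
Average both parts of Proposition 1 over $T_n$, take norms, and use (\ref{type}). Letting $n\to\infty$ and then shrinking $U$ to $\calH$, we obtain from Lemma 4
\begin{equation}\label{Zlimit}
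\lim_{n\to\infty}\Bigl[-\frac1n\ln Z_n(\rho)\Bigr]=E_0(\rho,\calW).
\end{equation}
This number is finite, because $\calH$ is bounded and a constant profile has $\Psi>0$.

For the direct part, use $\ln(1+t)\le t^\rho/\rho$ in Lemma 2(a). There are at most $J^2$ levels, so (\ref{levels}) gives
$$P_e(\bW)\le\frac{2J^2}{\rho}(2JM)^\rho Z_n(\rho).$$
Thus $E(R,\calW)\ge E_0(\rho,\calW)-\rho R$ for every $R>0$.

For the converse, choose a level that maximizes $w\mu^\rho$. Write its weight as $w_n$ and its eigenvalue as $\mu=e^{-nr_n}$, where $r_n\ge0$. By (\ref{levels}) and (\ref{Zlimit}),
\begin{equation}\label{weight}
-\frac1n\ln w_n=E_0(\rho,\calW)-\rho r_n+o(1).
\end{equation}
The weight is at most $\Tr\bW(\bx)=e^{O(n)}$, so $r_n$ is bounded. Let $r$ be a limit point of $r_n$. By Lemma 2(b), $E(R,\calW)\le E_0(\rho,\calW)-\rho r$ for every $R>r$. Letting $R\downarrow r$ completes the proof. \qed

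\section{Example -- an Unknown Phase}

Let $\calX=\{1,\ldots,k\}$, let $P$ be uniform, and let the output space have the basis $|0\rangle,\ldots,|k\rangle$. Fix $0<\eta<1$. The channel with parameter $\theta$ maps the letter $a$ to the pure state
$$\psi_{\theta,a}=\sqrt\eta\,e^{i\theta}|0\rangle+\sqrt{1-\eta}\,|a\rangle,\qquad|\theta|\le\Delta .$$
This is pulse position modulation with an uncertain phase reference. We let $k\to\infty$ first.

Suppose that each $V_a$ has norm at most one and is supported on the span of $|0\rangle$ and $|a\rangle$. Then
\begin{equation}\label{ppm}
\min_a\langle0|V_a|0\rangle\le\Psi(V)\le\max_a\langle0|V_a|0\rangle+2k^{-1/2}+k^{\alpha-1}.
\end{equation}
The lower bound uses $\sigma=|0\rangle\langle0|$. The upper bound follows from $\Psi(V)\le\|k^{-1}\sum_aV_a\|_{1+\rho}$ by separating the first row and column from the rest. In particular, every member of the family has $E_0(\rho,W)\to(1+\rho)\ln(1/\eta)$.

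\medskip\noindent{\bf Complete ignorance.} Let $\Delta=\pi$. The average over $\theta$ of the output state of any word is at least $\eta^n(|0\rangle\langle0|)^{\otimes n}$. Every code therefore has $\max_WP_e(W)\ge\eta^n(1-1/M)$. Thus $E_0(\rho,\calW)\le\ln(1/\eta)$, and with Theorem 3,
$$\xi^*(\rho)\to\frac1{1+\rho}.$$

\medskip\noindent{\bf A short arc.} As $\Delta\to0$,
\begin{equation}\label{arc}
1-\lim_{k\to\infty}\xi^*(\rho)=\Theta\bigl(\Delta^\beta\bigr),\qquad\beta=\frac{2\alpha}{1+\alpha}=\frac2{2+\rho}.
\end{equation}
At the cutoff rate the loss is of order $\Delta^{2/3}$, although the states differ from one another only by $O(\Delta)$.

To prove (\ref{arc}), note that $V_a^\eps$ equals $\eps^\alpha I$ outside the span of $|0\rangle$ and $|a\rangle$. By (\ref{xiformula}) and (\ref{ppm}), $\xi^*$ tends to $\ln\gamma/\ln\eta$, where
$$\gamma=\lim_{\eps\downarrow0}\ \sup_{\rm profiles}\langle0|G(f_a^\eps)|0\rangle$$
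is computed in that two--dimensional span. We must show that $\gamma-\eta=\Theta(\Delta^\beta)$.

For the upper bound, take $Y$ from (G2). Choose a unit vector $e$ such that the row $y(\zeta)=e^\dagger Y(\zeta)$ satisfies $|y(0)|0\rangle|^2=\langle0|G(f_a^\eps)|0\rangle$. Write
$$|0\rangle=\sqrt\eta\,\psi+\sqrt{1-\eta}\,\psi',$$
where $\psi=\psi_{0,a}$ and $\psi'$ is a unit vector orthogonal to it. For small $\eps$, we have $|y\psi|^2\le1+\eps$ and $|y\psi'|\le\Delta$ on $S$. Outside $S$ we have $|y\psi|^2+|y\psi'|^2\le1$.

Let $q$ be the mean of $|y\psi'|^2$ outside $S$. Subharmonicity of $\ln|y\psi|$ and $\ln|y\psi'|$, with Jensen's inequality, gives
$$\sqrt\gamma\le\max_{0\le q\le1}\Bigl[\sqrt\eta\,(1-q)^{(1-\alpha)/2}+\Delta^\alpha q^{(1-\alpha)/2}\Bigr]\le\sqrt\eta+O(\Delta^\beta).$$

For the lower bound, let $L>0$ and put
$$\theta(\zeta)=i\Delta\sinh\bigl(L(1-g_S(\zeta))\bigr),\qquad\varphi=2\,{\rm Im}\,\theta .$$
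On $S$, $\theta(\zeta)$ is real and lies in $[-\Delta,\Delta]$, so it defines a profile. Everywhere, $|\varphi|\le2\Delta e^L$. Let $h$ be the outer function with $|h|^{-2}=\eta e^\varphi+1-\eta$ on the circle. The analytic row
$$y=h\cdot\bigl(\sqrt\eta\,e^{-i\theta},\ \sqrt{1-\eta}\bigr)$$
satisfies $y^\dagger y\le f_a^\eps$. By (G1) and Hoeffding's inequality $\ln(\eta e^\varphi+1-\eta)\le\eta\varphi+\varphi^2/8$,
$$\ln\frac\gamma\eta\ \ge\ \varphi(0)-\int\ln(\eta e^\varphi+1-\eta)\ \ge\ 2(1-\eta)\Delta\sinh(L(1-\alpha))-\frac12\Delta^2e^{2L}.$$
Choose $L$ so that $\Delta e^L=c\Delta^{\beta/2}$. For small $\Delta$, the right side is at least $\frac12[(1-\eta)c^{1-\alpha}-c^2]\Delta^\beta$. The bracket is positive when $c$ is small, which proves (\ref{arc}).

\medskip\noindent{\bf Two channels.} A loss can also occur in a finite family. Let $\rho=1$ and $0<t<1/2$. On the span of $|0\rangle$ and $|a\rangle$, put
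$$W_{\pm,a}=\begin{pmatrix}t&\pm\sqrt{t(1-2t)}\\ \pm\sqrt{t(1-2t)}&1-t\end{pmatrix}.$$
These channels differ only by a phase of $\pi$. Since $\langle0|W_{\pm,a}^{1/2}|0\rangle=2t/\sqrt{1+2t}$, (\ref{ppm}) gives $E_0(1,W_\pm)\ge2\ln(1/(2t))-o(1)$.

As in \cite{MSW}, we use the matrix geometric mean. It is multiplicative under tensor products and is at most the arithmetic mean. Here it equals $\sqrt{t/(1-t)}\,{\rm diag}(t,1-t)$, so
$$W_+(\bx)+W_-(\bx)\ge t^{3n/2}(|0\rangle\langle0|)^{\otimes n}.$$
Hence $E_0(1,\calW)\le\frac32\ln(1/t)$. Letting $k\to\infty$ and then $t\to0$ gives $\xi^*(1)\le3/4+o(1)$.

\section{Proof of Theorem 2}

We write $E_0(\rho)$, $E(R)$ and $E_r(R)$, omitting $\calW$. The levels do not depend on $\rho$. Take the maximizing levels of Section 4.5 and a limit point $r$ of $r_n$. The left inequality of (\ref{levels}), used at another parameter $\rho'$, together with (\ref{Zlimit}) and (\ref{weight}), gives
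$$E_0(\rho')\le E_0(\rho)+(\rho'-\rho)r .$$
So $E_0$ has a supporting line at every point, and it is concave.

If $\rho<1$ and $R_\rho$ exists, then $R_\rho$ is the only possible limit point. Thus, for every sequence of types tending to $P$,
\begin{equation}\label{tangent}
r_n\to R_\rho,\qquad-\frac1n\ln w_n\to e_\rho:=E_0(\rho)-\rho R_\rho=E_r(R_\rho).
\end{equation}
By Lemma 2(b), $E(R)\le e_\rho$ for $R>R_\rho$. Since $E\ge E_r$ and $E_r$ is continuous, part 1 follows.

Now let $\calW$ be convex. We claim that, for two such parameters $\rho_1,\rho_2$ and $0\le\lambda\le1$,
\begin{equation}\label{chord}
E(R)\le\lambda e_{\rho_1}+(1-\lambda)e_{\rho_2}\qquad\mbox{whenever}\qquad R>\lambda R_{\rho_1}+(1-\lambda)R_{\rho_2}.
\end{equation}
We may assume $0<\lambda<1$. Split the type $P_n$ into two types, by assigning $\lfloor\lambda nP_n(a)\rfloor$ of the occurrences of each letter $a$ to the first. Both types tend to $P$. Their type classes $T'$ and $T''$ satisfy $T'\times T''\subset T_n$ and $|T'||T''|\ge e^{-o(n)}|T_n|$.

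Take any code with $M\ge e^{nR}$, and let $T(\bx)$ be as in (\ref{sym}). If $(\bX',\bX'')$ is uniform on $T'\times T''$, then
\begin{equation}\label{falsealarm}
\Ex\,T(\bX',\bX'')\le e^{o(n)}I/M .
\end{equation}

For $W',W''\in\calW$, the channel $W=\lambda W'+(1-\lambda)W''$ belongs to $\calW$. Let $\bx=(\bx',\bx'')\in T'\times T''$, and expand $W(\bx)$ according to which of the two channels acts at each position. The terms that use $W'$ on exactly $\lfloor\lambda nP_n(a)\rfloor$ occurrences of each letter $a$ have total coefficient $e^{-o(n)}$. Each of them is obtained from $W'(\bx')\otimes W''(\bx'')$ by a permutation that fixes $\bx$, and such permutations leave $T(\bx)$ unchanged. Therefore
$$\Tr\bigl[W'(\bx')\otimes W''(\bx'')\bigr](I-T(\bx))\le e^{o(n)}\max_{W\in\calW}P_e(W).$$
Summing over the nodes gives the same bound for $\bW(\bx')\otimes\bW(\bx'')$.

Choose the maximizing level for $\rho_1$ in the first part and the maximizing level for $\rho_2$ in the second. Denote their data by $s',\mu',Q',w'$ and $s'',\mu'',Q'',w''$. By (\ref{tangent}) and the condition on $R$, the right side of (\ref{falsealarm}) is at most $\frac14\mu'\mu''I$ for large $n$. Apply (\ref{conv}) with $\Pi=\Pi_{s'}(\bX')\otimes\Pi_{s''}(\bX'')$ and $Q=Q'\otimes Q''$. This gives
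$$\max_{W\in\calW}P_e(W)\ge e^{-o(n)}w'w'',$$
which proves (\ref{chord}).

It remains to deduce part 2. Theorem 1 gives $E_0(\rho)\ge0$. A constant profile with $\sigma=I/d$ gives $E_0(\rho)\le\rho\ln d$. Hence the right derivative $R_0$ at zero is finite, and $E_r\ge0$.

Let $R_{cr}<R<R_0$. The supremum defining $E_r(R)$ is attained at some $\rho\in(0,1)$. Choose points of differentiability $\rho_1\uparrow\rho$ and $\rho_2\downarrow\rho$. Then $R=\lambda R_{\rho_1}+(1-\lambda)R_{\rho_2}$ for some $\lambda\in[0,1]$, and
$$e_{\rho_i}=E_0(\rho)-\rho R_{\rho_i}+o(1).$$
By (\ref{chord}), $E(R')\le E_r(R)$ for every $R'>R$.

If $R\ge R_0$, the same conclusion follows from part 1 on letting $\rho\to0$. Since $E_r$ is continuous, we conclude that $E(R)\le E_r(R)$ for all $R>R_{cr}$. \qed

\section*{A. Appendix}

\subsection*{A.1 Proof of eq.\ (\ref{type})}

For the lower bound, take the trace of $\Ex\,V(\bX)$ against $(\sigma^{1-\alpha})^{\otimes n}$ and apply H\"older's inequality.

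For the upper bound, let $t=(t_a)$ range over the convex set of positive vectors with $\prod_at_a^{P_n(a)}\ge1$. Keep only the terms of type $P_n$ in the expansion of the tensor power. This gives
$$\Bigl(\sum_aP_n(a)t_aV_a\Bigr)^{\otimes n}\ge(n+1)^{-|\calX|}\,\Ex\,V(\bX).$$
Let $B$ range over the compact convex set of matrices $B\ge0$ with $\|B\|_{1/(1-\alpha)}\le1$. By norm duality, the minimax theorem and the arithmetic--geometric mean inequality,
$$\inf_t\Bigl\|\sum_aP_n(a)t_aV_a\Bigr\|_{1+\rho}=\max_B\,\inf_t\sum_aP_n(a)t_a\Tr BV_a=\max_B\prod_a(\Tr BV_a)^{P_n(a)}=\Psi_n(V).$$
The norm is multiplicative under tensor products, so the upper bound follows.

\subsection*{A.2 Proof of Theorem 3}

{\it Part 1.} Constant profiles in (\ref{xiformula}) give $\xi^*\le1$. For the next inequality, fix a profile, a letter $a$, and a state $\sigma>0$. Let $Y$ be the factor of $f=f_a^\eps$ in (G2), and put $Z=Y(0)\sigma^{(1-\alpha)/2}$. By the polar decomposition, there are a unitary $u$ and a state $\tau>0$ with $\|Z\|_2=\Tr\tau^{1/2}uZ$. Following the interpolation argument of \cite{B}, consider
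$$F(\zeta)=\Tr\bigl[\tau^{1-g_S(\zeta)/(2\alpha)}\,u\,Y(\zeta)\,\sigma^{\rho g_S(\zeta)/2}\bigr].$$
This function is bounded and analytic, and $F(0)^2=\Tr V_a^\eps\sigma^{1-\alpha}$.

By H\"older's inequality, $|F|\le1$ outside $S$. On $S$, since $2\alpha\ge1$,
$$|F|\le\|Y\sigma^{\rho/2}\|_{2\alpha}=\bigl[\Tr(\sigma^{\rho/2}f\sigma^{\rho/2})^\alpha\bigr]^{1/(2\alpha)}.$$
Subharmonicity of $\ln|F|$ gives
$$\ln\Tr V_a^\eps\sigma^{1-\alpha}\le\bigl\langle\ln\Tr(\sigma^{\rho/2}f\sigma^{\rho/2})^\alpha\bigr\rangle .$$
Average over $a$ and maximize over $\sigma$ to obtain $\calE(V^\eps)\ge\langle\tilde E_0(\rho,W_\zeta+\eps I)\rangle$. Letting $\eps\to0$ in (\ref{xiformula}), and using uniform continuity, proves the middle inequality.

The last inequality is that of Iten, Renes and Sutter \cite{IRS}. To check it, write
$$W_a^{1/2}\sigma^{\rho/2}=W_a^{(1-\alpha)/2}\cdot W_a^{\alpha/2}\sigma^{(1-\alpha)/2}\cdot\sigma^{(1-\alpha)^2/(2\alpha)}.$$
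H\"older's inequality, with exponents $2/(1-\alpha)$, $2$ and $2\alpha/(1-\alpha)^2$, gives
$$\Tr(\sigma^{\rho/2}W_a\sigma^{\rho/2})^\alpha\le(\Tr W_a^\alpha\sigma^{1-\alpha})^\alpha.$$
Hence $\tilde E_0\ge\alpha E_0$.

\medskip\noindent{\it Part 2.} Fix $W\in\calW$, a state $\sigma>0$, and a set $S$ with $|S|=\alpha$. Put
$$B_a=\sigma^{\rho/2}(W_a+\eps I)\sigma^{\rho/2},\qquad Y_a(\zeta)=B_a^{g_S(\zeta)/2}\,\sigma^{-\rho g_S(\zeta)/2}.$$
Outside $S$, $Y_a$ is unitary. On $S$, $Y_a^\dagger Y_a=U(W_a+\eps I)U^\dagger$, where $U=\sigma^{i\rho\,{\rm Im}\,g_S(\zeta)/2}$ does not depend on $a$. These rotations of $W$ form a profile, all of whose members have Gallager function $E_0(\rho,W)$. By (G1),
$$\Tr V_a^\eps\sigma^{1-\alpha}\ge\Tr Y_a(0)^\dagger Y_a(0)\sigma^{1-\alpha}=\Tr B_a^\alpha .$$
Optimizing over $\sigma$ in (\ref{xiformula}) gives $\xi^*\le\tilde E_0(\rho,W)/E_0(\rho,W)$.

\medskip\noindent{\it Part 3.} For each $a$, the density $f_a^\eps$ is diagonal in a fixed basis. The scalar prediction formula gives $V_a^\eps=\exp\langle\ln(f_a^\eps)^\alpha\rangle$. H\"older's inequality, applied to the diagonal entries, yields
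$$\ln\Tr V_a^\eps\sigma^{1-\alpha}\le\bigl\langle\ln\Tr(f_a^\eps)^\alpha\sigma^{1-\alpha}\bigr\rangle .$$
Thus $\calE(V^\eps)\ge\langle E_0(\rho,W_\zeta+\eps I)\rangle$, and (\ref{xiformula}) gives $\xi^*\ge1$. \qed

\end{document}
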